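\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\NN{\mathbb N}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\Ga{\mathbb G_a}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\LU}{LU}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{Local Uniformization and Implicit Constant Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study local uniformization in characteristic $p$, in a relative and henselian form, by induction on the transcendence defect. We prove the inductive step, in every dimension and for every $p$, for valued function fields in which at least one transcendental element has a finitely wild implicit constant field. Thus in a minimal counterexample, every transcendental element determines an infinite wildly ramified algebraic extension of an Abhyankar subfield. No separability is assumed. This remaining case, and with it local uniformization in general, is left open.
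\end{abstract}

\maketitle

\section{Introduction}\label{SecInt}

This paper concerns local uniformization, in characteristic $p>0$, of valuations which are not Abhyankar. The failure of a valuation to be Abhyankar is measured by its transcendence defect $\delta$. When $\delta=0$, local uniformization was proven by Knaf and Kuhlmann \cite{KK1} for separable residue fields and by Cutkosky \cite{C} in general; see also \cite{Tem1} and \cite{Tei}. It is natural to attempt an induction on $\delta$. We carry out the inductive step, for all $\delta$ and $p$, outside of one class of valuations (Theorem \ref{TheoremB}). We are not able to treat this class, so we do not prove local uniformization in general.

Local uniformization of arbitrary valuations holds in characteristic zero \cite{Z} and in dimension at most three \cite{Ab}, \cite{CP}. In all dimensions it holds after a finite extension of the function field \cite{KK2}, which can be taken purely inseparable \cite{Tem1}. Resolution in large characteristic is reported in \cite{PS}. General proofs of resolution have been announced in \cite{Hu} and \cite{Ti}; we have not verified them and do not use them. Induction on the transcendence defect appears in \cite{Ked} and \cite{Tem1}, where the function field is allowed to grow. Here it grows only inside its henselization.

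Our method is to replace the base field by an ultraproduct over which the transcendence defect drops, either for the valuation itself or for a coarsening of it. When a subfield of transcendence degree one is infinitely ramified over its constants, we use an ultraproduct of Abhyankar approximations to this subfield. Otherwise we use an ultrapower, and show that a split unipotent group acts on the new residue field. These constructions lead to base fields of arbitrary rank with imperfect residue fields. We must therefore work over a class of valued fields which is closed under them.

We now introduce the terms in our theorems. A function field is a finitely generated extension $K/F$ of valued fields. Write $\Gamma_K$, $\tilde K$ and $K^h$ for the value group, residue field and henselization. The transcendence defect is
$$
\delta(K/F)=\trdeg K/F-\trdeg \tilde K/\tilde F-\dim_{\QQ}(\Gamma_K/\Gamma_F)\otimes\QQ .
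$$
The extension is {\it Abhyankar} if $\delta(K/F)=0$, and {\it dense} if $\Gamma_F\neq 0$ is order dense in $\Gamma_K\otimes\QQ$. It is {\it uniformizable} if every system of generators can be enlarged in $K^h$ so that the initial forms of its relations define a regular local ring of the expected dimension (Definition \ref{DefChart}). Our base fields are the {\it admissible} fields of Definition \ref{DefAdm}. They include all infinite, trivially valued fields $k$ with $[k:k^p]<\infty$.

The first theorem starts the induction and supplies its base fields.

\begin{Theorem}\label{TheoremA}
Suppose that $F$ is admissible and $K/F$ is an Abhyankar function field. Then $K/F$ is uniformizable and $K$ is admissible.
\end{Theorem}

Let $\LU(\delta)$ be the statement that every dense function field of transcendence defect at most $\delta$ over an admissible field is uniformizable. Following Kuhlmann \cite{K2}, the {\it implicit constant field} $\IC(y/F_0)$ of an element $y$ is the algebraic closure of $F_0$ in $F_0(y)^h$. We call it {\it finitely wild} if it is a finite extension of a tame extension of $F_0^h$. Our main result is the following.

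\begin{Theorem}\label{TheoremB}
Suppose that $\delta\ge 1$ and that $\LU(\delta-1)$ holds. Let $K/F$ be a dense function field of transcendence defect $\delta$ over an admissible field. Let $F_0$ be an intermediate field which is Abhyankar over $F$, with $\trdeg K/F_0=\delta$. Suppose that some $y\in K$, transcendental over $F_0$, satisfies one of the following conditions.
\begin{enumerate}
\item[1)] $\IC(y/F_0)$ is finitely wild.
\item[2)] $F_0(y)^h$ has infinite ramification index or infinite residue degree over $\IC(y/F_0)$.
\end{enumerate}
Then $K/F$ is uniformizable.
\end{Theorem}

\subsection{Defect and minimal counterexamples}
Defect is known to obstruct Zariski's algorithm \cite{CM}. Theorem \ref{TheoremB} places no restriction on the defect of $K$ over its rational subfields, and its conditions involve a single element of $K$. Since $F_0$ is defectless, condition 1) holds for every $y$ when the value group and residue field of $K$ are finitely generated over those of $F$. In particular it holds for immediate extensions of $F_0$. We obtain the following description of what remains.

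\begin{Corollary}
Suppose that $\LU(\delta)$ fails, with $\delta$ minimal, and let $K/F$ be a counterexample. Then for every $F_0$ as above and every $y\in K$ transcendental over $F_0$, the field $\IC(y/F_0)$ is infinite over its maximal tame subextension, and $F_0(y)^h$ has finite ramification index and residue degree over it.
\end{Corollary}

Infinite wild implicit constant fields do occur \cite[Theorem 1.3]{K2}. The closest earlier results concern transcendence degree one. These are the henselian rationality theorem over tame fields \cite{K4}, and the work of Dutta and Ghosh \cite{DG} over perfect fields, where the implicit constant field also carries the remaining difficulty.

\subsection{Algebraic function fields}
Let $\nu$ be a valuation of an algebraic function field $K/k$. We say that $\nu$ admits {\it henselian local uniformization} if the following holds for every finite set of nonzero elements of its valuation ring. There is a finite extension of $K$ in $K^h$ with a regular algebraic local ring, dominated by $\nu$, in which these elements are units times monomials in one regular system of parameters.

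\begin{Theorem}\label{TheoremC}
Suppose that $k$ is infinite, $[k:k^p]<\infty$, and $\nu$ has transcendence defect $\delta$. Suppose that each quotient of consecutive convex subgroups of its value group has rational rank at least two.
\begin{enumerate}
\item[1)] If $\LU(\delta)$ holds, then $\nu$ admits henselian local uniformization.
\item[2)] If $\nu$ has rank one, and its value group and residue field are finitely generated, then $\LU(\delta-1)$ suffices.
\end{enumerate}
\end{Theorem}

The condition on rational ranks can always be arranged by adjoining variables with independent values, which changes neither $\delta$ nor the residue field. Hence, by \cite{KK3}, a solution of the case left open here would prove that a large field $k$ with $[k:k^p]<\infty$ is existentially closed in every extension with a $k$-rational place. This is hypothesis (R4) of \cite{ADF} for these fields.

The three theorems are proven in Section \ref{SecProofs}.

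\section{Notation}\label{SecNot}

All fields have characteristic $p$. Valuations are written $v$, and $O_K$ is the valuation ring of $K$. If $H$ is a convex subgroup of $\Gamma_K$, then $v_H$ is the coarsening with value group $\Gamma_K/H$, and $K_H$ is its residue field, valued in $H$. The same notation is used for subfields. The transcendence defect of $K/F$ is the sum of those of $v_H$ and of $K_H/F_H$. A {\it Gauss variable} over $K$ is an element $u$ of value zero whose residue $\tilde u$ is transcendental over $\tilde K$. Ultraproducts are marked by an asterisk.

The associated graded object of a valued field or vector space $N$ is $\gr N$. Elements of $N$ are {\it valuation independent} over $F$ if their initial forms are linearly independent over $\gr F$. A basis with this property is a {\it valuation basis}, and it is {\it orthonormal} if its elements have value zero. We write $ef(K/F)$ for the dimension of $\gr K$ over $\gr F$. A tame extension of a henselian field is a subextension of its absolute ramification field.

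We use the following known facts; see \cite{K3}, \cite{K5} and \cite{BCK}.
\begin{enumerate}
\item[(V1)] $F$ is defectless if and only if every finite extension of $F^h$ has a valuation basis. The henselian defectless fields form an elementary class. It is closed under finite and tame extensions, and under passage to $(F,v_H)$ and $F_H$.
\item[(V2)] An Abhyankar function field over a defectless field is defectless \cite[Theorem 1.1]{K3}. Its residue field is finitely generated over that of the base.
\item[(V3)] An immediate extension $S$ of a henselian defectless field $F$ is regular. A valuation basis of a finite extension of $F$ remains valuation independent over $S$.
\item[(V4)] A finite dimensional valued vector space over a maximal field has a valuation basis. If a finite dimensional space has a valuation basis, then every subspace has one, and it extends to the whole space.
\end{enumerate}

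\section{Charts}\label{SecChart}

Let $F\subset\Omega$ be valued fields. Tuples in $\Omega$ will always have nonzero entries. Given $x=(x_1,\ldots,x_N)$, let $R=F[X_1^{\pm1},\ldots,X_N^{\pm1}]$ and let $I_x$ be the kernel of evaluation at $x$. Set
$$
w\Big(\sum a_\alpha X^\alpha\Big)=\min v(a_\alpha x^\alpha),\qquad \tilde R=\{w\ge 0\}/\{w>0\}.
$$
Choose a basis $\alpha_j$ of the lattice $\mathcal L=\{\alpha\mid v(x^\alpha)\in\Gamma_F\}$, and $a_j\in F$ with $v(a_jx^{\alpha_j})=0$. Then $\tilde R$ is the Laurent polynomial ring over $\tilde F$ in the classes $Z_j$ of the $a_jX^{\alpha_j}$. Let $\mathfrak p$ be the kernel of the evaluation $\tilde R\to\tilde\Omega$. We call $f_1,\ldots,f_s\in I_x$ {\it independent} if $w(f_i)\ge0$ and their classes $\tilde f_i$ are part of a regular system of parameters of $\tilde R_{\mathfrak p}$.

\begin{Definition}\label{DefChart}
A presentation is a pair $(x,J)$, where $J\subset I_x$ is an ideal. We put $\ed(x,J)=N-s$, where $s$ is the largest number of independent elements of $J$. An extension of $(x,J)$ is obtained by adjoining entries $y_1,\ldots,y_m$ and equations $e_1,\ldots,e_m$ vanishing at $(x,y)$, such that $\det(\partial e_i/\partial Y_j)$ does not vanish there.

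A chart of $x$ is an extension of $(x,I_x)$ with $\ed\le\trdeg F(x)/F$. A function field $K/F$ is uniformizable if every generating tuple has a chart with entries in $K^h$.
\end{Definition}

This combines the toric point of view of \cite{Tei} with the relative one of \cite{KK2}. An extension of an extension is an extension. We make three further observations.

\begin{enumerate}
\item[(C1)] When $x$ is enlarged, the new ring $\tilde R$ is a Laurent polynomial ring over the old one, so independent equations stay independent. If $v(g(x))=w(g)$ and $v(h(x))=w(h)$, then adjoining $g(x)/h(x)$ with the equation $hY-g$ does not increase $\ed$.
\item[(C2)] Call an extension of $(x,I_x)$ {\it full} if it has the form $(x',I_{x'})$. Every tuple $y$ which is separable algebraic over $F(x)$ lies in a full extension inside $F(x,y)$. To see this, adjoin a common denominator, then a primitive element with its monic minimal polynomial, and then the $y_i$ as polynomials. If $F(b)=F(x)$, we may continue by adjoining numerators and denominators from $F[b]$. This gives a full extension consisting of $b$, further elements of $F[b]$, and quotients of these.
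\item[(C3)] Suppose that the coefficients of the $\tilde f_i$ lie in $\tilde F^p(c_1,\ldots,c_l)$, where the $c_k$ are $p$-independent. By Zariski's criterion \cite[Theorem 30.5]{M}, the $f_i$ are independent if and only if the matrix $(\partial\tilde f_i/\partial Z_j,\partial\tilde f_i/\partial c_k)$ has rank $s$ modulo $\mathfrak p$.
\end{enumerate}

\subsection{Change of the base field}

\begin{Lemma}\label{Transfer}
Let $(x,J)$ be a presentation for an ultraproduct $F^*\subset\Omega^*$ of pairs $F_i\subset\Omega_i$. Then its components satisfy $\ed(x_i,J_i)\le\ed(x,J)$ for almost all $i$, and extensions have components which are extensions. In particular, if $KF^*/F^*$ is uniformizable for an ultrapower $F^*\subset K^*$, then so is $K/F$.
\end{Lemma}

\begin{proof}
The lattice $\mathcal L$ is finitely generated and has finite index in its saturation. So for almost all $i$ it is a saturated sublattice of $\mathcal L_i$, and the components of the $Z_j$ are among a set of variables of $\tilde R_i$. Now $p$-independence and the rank condition in (C3) pass to almost all components by \L o\'s's theorem, as does the definition of an extension.

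For the last statement, $K$ and $F^*$ are linearly disjoint over $F$. Thus the ideal of a tuple from $K$ over $F^*$ is generated by its ideal over $F$. Further, $(KF^*)^h\subset (K^h)^*$.
\end{proof}

\begin{Lemma}\label{Gauss}
Suppose that $\tilde F$ is infinite, $\Omega$ is henselian, $(x,J)$ is a presentation in $\Omega$ and $u$ is a Gauss variable over $\Omega$. If $((x,u),J)$ has an extension in $\Omega(u)^h$ with $\ed\le d+1$, then $(x,J)$ has an extension in $\Omega$ with $\ed\le d$.
\end{Lemma}

\begin{proof}
Let $f_i$ be independent equations of the given extension. The differentials $d\tilde f_i$ map to zero in the absolute differentials of $\tilde\Omega(\tilde u)$, while $d\tilde u\ne0$. So the gradient of the variable $U$ is independent of the rows of the matrix in (C3).

In an ultrapower, choose $a\in O_{F^*}$ whose residue is transcendental over $\tilde F$, and hence over $\tilde\Omega$. Embed $\Omega(u)^h$ in $\Omega^*$ by $u\mapsto a^p$. The lattice $\mathcal L$ is the same over $F^*$ as over $F$. By (C3), the $f_i$ together with $U-a^p$ are independent over $F^*$. Adding this equation gives an extension of $(x,J)$ over $F^*$ with $\ed\le d$. Now apply Lemma \ref{Transfer}.
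\end{proof}

\begin{Lemma}\label{Trans}
Suppose that $F\subset F_1\subset\Omega$, that $F_1$ is separable algebraic over $F(z_0)$, and that every tuple in $F_1$ containing $z_0$ has a chart over $F$ with entries in $F_1$.
\begin{enumerate}
\item[1)] Let $((z_0,x),J)$ be a presentation over $F$ with $I_{z_0}\subset J$, and let $J_1$ be the ideal over $F_1$ obtained by substituting $z_0$. If $(x,J_1)$ has an extension in $\Omega$ with $\ed\le d$, then $((z_0,x),J)$ has one with $\ed\le d+\trdeg F_1/F$.
\item[2)] If $K/F$ is a function field, $F_1\subset K^h$ and $KF_1/F_1$ is uniformizable, then $K/F$ is uniformizable.
\end{enumerate}
\end{Lemma}

\begin{proof}
1) Let the extension over $F_1$ have new entries $y$, new equations $e_j$ and independent equations $f_i$. By (C2), there is a full extension $z$ of $z_0$ which contains the nonzero coefficients of the $e_j$, of the $f_i$, and of expressions of the $f_i$ in terms of $J$ and the $e_j$. Take a chart of $z$ in $F_1$, with independent equations $g_k$.

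Replacing coefficients by the corresponding variables, we lift $e_j,f_i$ to $e_j^\sharp,f_i^\sharp$ over $F$. The chart of $z$, the entries $y$ and the $e_j^\sharp$ give an extension of $((z_0,x),J)$ whose ideal contains the $f_i^\sharp$. Evaluating the entries which lie in $F_1$ gives a local homomorphism between the rings $\tilde R_{\mathfrak p}$ over $F$ and over $F_1$. It kills $\tilde g_k$ and sends $\tilde f_i^\sharp$ to $\tilde f_i$. Together with (C1), this shows that the $g_k$ and $f_i^\sharp$ are independent.

2) Let $x$ generate $K$. Enlarge $z_0$ so that the ideal of $x$ over $F_1$ is defined over $F(z_0)$. Then $K(z_0)$ and $F_1$ are linearly disjoint over $F(z_0)$. For a full extension of $x$ in $K(z_0)$ which contains $z_0$, the ideal $J_1$ is therefore the whole ideal of relations over $F_1$. Apply 1).
\end{proof}

\begin{Proposition}\label{Abh}
An Abhyankar function field $K$ over a defectless field $F$ is uniformizable.
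\end{Proposition}

\begin{proof}
Choose a transcendence basis $z$ of $K/F$ such that $v(g(z))=w(g)$ for all polynomials $g$, and let $L=F(z)$. By (C2) and (C1), every generating tuple of $L$ has a chart in $L$.

The ring $O_{L^h}$ is a directed union of valuation rings which are localizations of rings $O_L[\theta]$, where $\theta$ is a unit and a root of a monic $f$ with $f'(\theta)$ a unit. Every nonzero element of $L(\theta)$ has the form $ag(\theta)/h(\theta)$, with $a\in L$ and $g,h\in O_L[\Theta]$ taking unit values. By (C1), a tuple in $L(\theta)$ containing $\theta$ has $\ed=0$ over $L$. By Lemma \ref{Trans} with $F_1=L$, all finite subextensions of $L^h/L$ are uniformizable over $F$.

By Lemma \ref{Trans} with $F_1=L^h$, it remains to treat $K^h/L^h$. By (V2) we may assume that our tuple $x$ contains a valuation basis. If $w(f)\ge 0$ and $\tilde f\in\mathfrak p$, then $f(x)=g(x)$ for a linear form $g$ with $w(g)>0$. So every element of $\mathfrak p$ is the class of a relation. Since $\mathfrak p$ has height $N$, we have $\ed=0$.
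\end{proof}

Thus when $F$ is defectless, Lemma \ref{Trans} applies to every henselian field $F_1$ which is separable algebraic over an Abhyankar function field over $F$.

\subsection{Composite valuations}
The next lemma plays the role of the reductions to rank one in \cite{NS} and \cite{Tem2}.

\begin{Lemma}\label{Comp}
Let $x$ generate $K/F$, and let $H$ be a convex subgroup such that $v_H$ is nonzero on $F^\times$ or on some $x_i$. Suppose that $x$ has a chart for $v_H$ in the henselization of $(K,v_H)$. Suppose that every function field $\kappa/F_H$ in $K_H$ which contains the residues of the $v_H$-units among the $x_i$ is uniformizable. Then $x$ has a chart for $v$ in $K^h$.
\end{Lemma}

\begin{proof}
We first work with $v_H$. Let the chart $x'$ have $N$ entries and independent equations $f_1,\ldots,f_s$. Choose $t_1,\ldots,t_r$ so that $\tilde f,\tilde t$ is a regular system of parameters of $\tilde R_{\mathfrak p}$. Adding a term of positive weight if necessary, we may assume that $t_j(x')\ne0$. Choose $h$ with $\tilde h\notin\mathfrak p$ and $\tilde h\mathfrak p\subset(\tilde f,\tilde t)$. Adjoin $h(x')$ and the $t_j(x')$, with equations $Q-h$ and $T_j-t_j$. The class of $T_j-t_j$ is $-\tilde t_j$. Hence every element of the prime ideal
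$$
\mathfrak p'=(\mathfrak p,Q-\tilde h)\subset \tilde R[Q^{\pm1}]
$$
is the class of an element of the ideal of our presentation. The height of $\mathfrak p'$ is $s+r+1$.

Now $\mathfrak p'$ is the ideal of a generating tuple of a field $\kappa$ as in the statement. Take a chart of this tuple, with new entries $\bar y_1,\ldots,\bar y_m\in\kappa^h\subset(K^h)_H$ and new equations $\bar e_j$. It has $s+r+1+m$ independent equations $g_k\in(\mathfrak p',\bar e)$. Lift the $\bar e_j$ to $e_j$ over $F$. By Hensel's lemma for $v_H$, the tuple $\bar y$ lifts to a solution $y$ of the $e_j$ in $K^h$. Adjoin $y$ and the $e_j$.

Each $g_k$ is the class for $v_H$ of an element $g_k^\sharp$ of the resulting ideal. The ring $\tilde R$ of the final tuple for $v$ is a Laurent polynomial ring over the corresponding ring of the chart in $\kappa^h$, and $g_k^\sharp$ and $g_k$ have the same class in it. So the $g_k^\sharp$ are independent for $v$. There are $N+1+r+m$ entries, so $\ed\le N-s$.
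\end{proof}

\begin{Lemma}\label{Large}
Suppose that $F$ is henselian and defectless and that $x$ generates $K/F$. There is a finite subset of $\Gamma_K$ such that $(x,I_x)$ is a chart for $v_H$ whenever $H$ contains this subset.
\end{Lemma}

\begin{proof}
Choose regular parameters $f_i\in I_x$ of $R_{I_x}$. Write their coefficients as $\sum b_\alpha^pc^\alpha$, with $c_1,\ldots,c_l$ being $p$-independent in $F$ and $0\le\alpha_k<p$. By Zariski's criterion, a maximal minor of $(\partial f_i/\partial X_j,\partial f_i/\partial c_k)$ is nonzero at $x$.

Since $F^p\cong F$ is defectless, $F^p(c)$ has a valuation basis over $F^p$. Suppose that $H$ contains the values of this basis and of the nonzero entries of the two matrices relating it to the $c^\alpha$. Then the residues of the $c_k$ are $p$-independent in $F_H$. If $H$ also contains the values of the $x_j$, of the nonzero $b_\alpha$ and of the minor, then the $f_i$ are independent for $v_H$ by (C3).
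\end{proof}

\section{Admissible fields}\label{SecAdm}

A {\it norm} on a finite dimensional $F$-vector space $N$ is a valuation $\|\cdot\|$, with values in a divisible ordered group containing $\Gamma_F$, which has a valuation basis. A {\it contraction} of $N$ is a finite sum $\Lambda=\sum\Lambda_q$ of additive maps, indexed by powers $q>1$ of $p$, such that
$$
\Lambda_q(a^qt)=a\Lambda_q(t)\quad\text{and}\quad\|\Lambda_qt\|\ge\|t\|/q\qquad(a\in F,\ t\in N).
$$

\begin{Definition}\label{DefAdm}
A henselian field $F$ is admissible if it is defectless, $[F:F^p]<\infty$, $\tilde F$ is infinite, and for every contraction $\Lambda$ of a normed space $N$ and every $c\in N$ there is $t\in N$ with
\begin{equation}\label{eqAdm}
\|t-\Lambda t-c\|\ge0.
\end{equation}
A valued field is admissible if its henselization is admissible.
\end{Definition}

Conditions of this kind on additive polynomials, going beyond defectlessness, originate in \cite{K1} and \cite{DK}. If $F$ is trivially valued, then a norm takes finitely many values, and $t=c+\Lambda c+\cdots+\Lambda^jc$ solves (\ref{eqAdm}) for large $j$.

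\begin{Lemma}\label{Basis}
Suppose that $F$ is henselian and defectless and $K/F$ is an Abhyankar function field. Then every finite dimensional $F$-subspace $M$ of $K^h$ has a valuation basis.
\end{Lemma}

\begin{proof}
Let $L=F(z)$ be as in Proposition \ref{Abh}, and let $S$ be a maximal immediate extension of $F$. Give $S(z)$ the monomial valuation extending that of $L$. For every convex subgroup $H$, the fields $L_H$ and $S(z)_H$ are purely transcendental over $F_H$ and $S_H$, on the same generators. So $S(z)_H/L_H$ is regular by (V3). The ring $O_{L^h}\otimes_{O_L}O_{S(z)}$ is thus ind-\'etale over $O_{S(z)}$, and all of its fibers are fields. It is therefore a valuation ring. Its quotient field $L'$ is immediate over $L^h$. By (V2) and (V3), $K^h\otimes_{L^h}L'$ is a valued field in which a valuation basis of $K^h/L^h$ is a valuation basis over $L'$.

In this field, every $\xi\in K^h\otimes_FS$ is a sum of tensors $a\otimes s$ with $v(a)\ge v(\xi)$ and $s\in O_S$. For $L\otimes S$ this is clear from the monomial valuation. It follows for $L^h\otimes S$ by flatness of $O_{L^h}$ over $O_L$, and then for $K^h\otimes S$ from the valuation basis. If $\xi\in M\otimes S$, then we may take $a\in M$, by flatness of $O_S$ over $O_F$. Since $\tilde S=\tilde F$, we obtain $\gr(M\otimes S)=\gr M$. By (V4), this space has dimension $\dim M$.
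\end{proof}

\begin{Proposition}\label{Closure}
Suppose that $F$ is henselian and admissible. Then the following are admissible.
\begin{enumerate}
\item[1)] Abhyankar function fields over $F$, and tame extensions of $F$.
\item[2)] The fields $(F,v_H)$ and $F_H$.
\end{enumerate}
An ultraproduct of henselian admissible fields with bounded $[F:F^p]$ is admissible.
\end{Proposition}

\begin{proof}
By (V1) and (V2), only (\ref{eqAdm}) must be checked.

1) We use the finiteness argument from the geometric proof of Christol's theorem \cite{B}. Let $K/F$ be an Abhyankar function field, and identify $N$ with $(K^h)^n$ by a valuation basis. A $p$-basis of $K$ is a $p$-basis of $K^h$, so $\Lambda$ and $c$ are defined over a finite extension $K_1$ of $K$ in $K^h$. Let $X$ be a normal projective model of $K_1/F$. Its Frobenius is finite. So there is an effective divisor $D$ bounding the poles of $c$ such that all matrix entries of all $\Lambda_q$ map $\mathcal O_X$ into $\mathcal O_X(D)$. They then map $\mathcal O_X(pD)\subset\mathcal O_X(qD)$ into $\mathcal O_X(2D)\subset\mathcal O_X(pD)$. The finite dimensional $F$-space $H^0(X,\mathcal O_X(pD))^n$ therefore contains $c$ and is stable under each $\Lambda_q$. It is normed by Lemma \ref{Basis}, so we can solve (\ref{eqAdm}) in it. Over a tame extension, $\Lambda$ and $c$ are defined over a finite subextension, to which the above applies.

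For the other statements we remove the norm from the definition. Fix a valuation basis $n_i$ of $N$, with $\|n_i\|=-\gamma_i$, and valuation bases $e_\alpha$ of $F$ over the fields $F^q$. Write $\Lambda_q(e_\alpha n_k)=\sum_iA_{ik\alpha}n_i$. Then $\Lambda$ is a contraction if and only if
\begin{equation}\label{eqWeights}
\gamma_i\le v(A_{ik\alpha})-v(e_\alpha)/q+\gamma_k/q
\end{equation}
whenever $A_{ik\alpha}\ne0$. Draw an arrow from $i$ to $k$ for each such inequality. The indices from which no cycle can be reached give a triangular subsystem of $t-\Lambda t=c$. We solve it exactly and discard these indices.

Choose one inequality for each remaining $i$, and replace it by an equality. The resulting system has a unique solution in $\Gamma_F\otimes\QQ$, which bounds every solution of (\ref{eqWeights}) from above. For some choice, this solution $\gamma'$ itself satisfies (\ref{eqWeights}). Over $\RR$ this is the contraction mapping theorem, and it follows for all divisible ordered groups by completeness of their theory. So (\ref{eqAdm}) need only be tested with the weights $\gamma'$. This is a set of first order conditions, which proves the statement on ultraproducts.

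2) The weights $\gamma'$ for $v_H$ are the images of those for $v$, so $(F,v_H)$ is admissible. For $F_H$, choose the $e_\alpha$ to be the products of lifts of a valuation basis of $F_H/F_H^q$ with elements, including $1$, whose values represent $\Gamma_F/(H+q\Gamma_F)$. Given a problem over $F_H$ with weights $\gamma'$, lift $c$ and the nonzero $A_{ik\alpha}$, and set all other coefficients equal to zero. A solution $t$ over $F$ satisfies $\|t\|\ge\min(\|c\|,0)$. So it is integral for $v_H$, and its residue is a solution over $F_H$.
\end{proof}

\section{Reduction of the transcendence defect}\label{SecRed}

In this section we fix $\delta\ge1$ and assume $\LU(\delta-1)$. Density is preserved by ultrapowers, by enlarging the base field inside the value group of $K$, and by passing to $v_H$ and $K_H$ for $0\ne H\ne\Gamma_K$. In the last situation, $F$ and $K$ have the same value group for $v_H$, and this group is divisible. We use these facts and Proposition \ref{Closure} without further mention.

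\subsection{Perturbation by a Gauss variable}

\begin{Lemma}\label{Ruled}
Suppose that $K/F$ is a dense function field over an admissible field, $\trdeg K/F=\delta$, and $K=L(\tau)$ with $\tau$ transcendental over an intermediate field $L$. Then $K/F$ is uniformizable.
\end{Lemma}

\begin{proof}
We may assume that $\delta(K/F)=\delta$. Then $L^{\rm alg}(\tau)/L^{\rm alg}$ is immediate, so the values $v(\tau-\alpha)$, $\alpha\in L^{\rm alg}$, have no maximum. By (C2), we may assume that our tuple $x$ consists of generators $b$ of $L$, of $\tau$, of elements $G_j(\tau)$ with $G_j\in F[b][T]$, and of quotients of these.

Choose $\rho\in F$ such that $v(\rho)\le v(\tau-\alpha)$ for some $\alpha\in L^{\rm alg}$, while $v(\rho)>v(\tau-\beta)$ if $\beta$ is zero or a root of some $G_j$. Let $u$ be a Gauss variable over $K$, and let $\tau'=\tau+\rho u$. The residue of $(\tau'-\alpha)/\rho$ is transcendental, so $\delta(L(\tau')/F)=\delta-1$. Expand
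$$
G_j(\tau)=\sum_kG_{jk}(\tau')(-\rho u)^k.
$$
By $\LU(\delta-1)$, the tuple consisting of $b$, $\tau'$ and the nonzero $G_{jk}(\tau')$ has a chart. Adjoin $u$ to it, without an equation. In $\tau=\tau'-\rho u$ and in the above expansions, the first term has strictly smallest value. So by (C1) we can adjoin $\tau$, the $G_j(\tau)$ and the quotients without increasing $\ed$. The result is an extension of $((x,u),I_x)$ in $K(u)^h$ with $\ed\le\delta+1$. Apply Lemma \ref{Gauss}.
\end{proof}

\begin{Proposition}\label{Infinite}
Suppose that $F$ is henselian and admissible and $K/F$ is a dense function field with $\trdeg K/F=\delta(K/F)=\delta$. Suppose that $y\in K$ is transcendental over $F$, $C=\IC(y/F)$ and $ef(C(y)/C)=\infty$. Then $K/F$ is uniformizable.
\end{Proposition}

\begin{proof}
By Lemma \ref{Trans} we may replace $F$ by its separable closure in $K$. This is a finite extension, and the hypothesis on $y$ is preserved. Let $C^t$ be the maximal tame extension of $C$. Consider the nonempty balls
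$$
B_\gamma=\{\alpha\in F^{\rm alg}\mid v(y-\alpha)\ge\gamma\},\qquad\gamma\in\Gamma_F.
$$
The values $v(y-\alpha)$ have no maximum, so these balls have empty intersection. Let $q_\gamma$ be the least degree over $C^t$ of an element of $B_\gamma$. All degrees over $C^t$ are powers of $p$.

We first show that $q_\gamma$ is unbounded. Since $C$ is algebraically closed in $C(y)^h$, Hensel's lemma shows that the residue extension of $C(y)/C$ is purely inseparable and the quotient of the value groups is a $p$-group. If $h\in C[Y]$ has no root in $B_\gamma$, then $h(y)$ and $h(\alpha)$ have the same initial form for all $\alpha\in B_\gamma$. So the product of the inseparable residue degree and the $p$-part of the ramification index of $C(\alpha)/C$ tends to infinity as the balls shrink. This product divides $[C^t(\alpha):C^t]$.

Let $u$ be a Gauss variable over $K$, let $\rho\in F$ have value $\gamma$, and let $y'=y+\rho u$. As in Lemma \ref{Ruled}, $F(y')/F$ is Abhyankar. We claim that
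\begin{equation}\label{eqRes}
\widetilde{F(y')}\subset\tilde K^{\rm alg}(\tilde u^{q_\gamma}).
\end{equation}
Let $\sigma$ be an automorphism of $F^{\rm alg}/C^t$. It extends to an automorphism over $C(y)^h$, so $v(y-\sigma\alpha)=v(y-\alpha)$ for all $\alpha$. Also $v(\sigma a-a)>v(a)$ for all $a\ne0$ in $F^{\rm alg}$. Choose $\alpha_0$ with $v(y-\alpha_0)>\gamma$. Applying the first property to $\alpha_0$ and the second to $\alpha-\alpha_0$, we find that $v(\sigma\alpha-\alpha)>\gamma$ for $\alpha\in B_\gamma$.

Now let $Q\in C^t[Y]$ be monic and irreducible. If $Q$ has a root in $B_\gamma$, then the residue of $Q(y')/\rho^{\deg Q}$ is $(\tilde u+c)^{\deg Q}$ with $c\in\tilde K^{\rm alg}$, and $q_\gamma$ divides $\deg Q$. Otherwise the residue of $Q(y')/Q(y)$ is $1$. This proves (\ref{eqRes}).

Choose $y_n'=y+\rho_nu$ with $q_{v(\rho_n)}\to\infty$, and let $F_n=F(y_n')^h$. Let $F^*$ be a nonprincipal ultraproduct of the $F_n$, inside the ultrapower of $K(u)^h$. It is admissible, and $E=KF^*$ contains $u=(y'_*-y)/\rho_*$. By (\ref{eqRes}), $\tilde u$ is transcendental over $\tilde F^*$. Thus $\delta(E/F^*)\le\delta-1$, and $E/F^*$ is uniformizable.

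Let $x$ be a generating tuple of $K$ containing $y$. The extension $F_n/F$ is separable and is algebraically independent from $K$, and $F$ is separably closed in $K$. So $K$ is linearly disjoint from each $F_n$, and hence from $F^*$. The ideal of $(x,u)$ over $F^*$ is therefore $(I_x,Y+\rho_*U-y'_*)$. By Lemma \ref{Transfer}, for some $n$ the presentation $((x,u),(I_x,Y+\rho_nU-y_n'))$ over $F_n$ has an extension in $K(u)^h$ with $\ed\le\delta$. Part 1) of Lemma \ref{Trans}, with $z_0=y_n'$, gives an extension of $((x,u),I_x)$ over $F$ with $\ed\le\delta+1$. Apply Lemma \ref{Gauss}.
\end{proof}

\subsection{Construction of a unipotent group}
In this subsection and the next we prove the following proposition. Its starting point is the familiar fact that extending scalars can turn a point of type 4 on a Berkovich curve into a point of type 2; compare \cite{P}.

\begin{Proposition}\label{Bottom}
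Suppose that $F$ is henselian and admissible and $K/F$ is a dense function field with $\trdeg K/F=\delta(K/F)=\delta$. Suppose that $\Gamma_K$ has no smallest nonzero convex subgroup, and that $v_H$ is Abhyankar over $F$ for every $H\neq0$. If $ef(F(y)/F)<\infty$ for some transcendental $y\in K$, then $K/F$ is uniformizable.
\end{Proposition}

Let $H$ range over the nonzero convex subgroups. The divisible ordered group $\hat\Gamma=\varprojlim\Gamma_K/H$ contains $\Gamma_K$. Call an $F$-vector space {\it good} if it has compatible valuations $v_H$, with values in $\Gamma_K/H$, such that every finite dimensional subspace has an orthonormal basis for each $v_H$. Together they define a valuation $v$ with values in $\hat\Gamma$. The space $K$ is good by Lemma \ref{Basis}. Tensor products of good spaces are good, products of orthonormal bases being orthonormal.

Take ultrapowers with respect to an ultrafilter on the set of all $H$ which contains each set $\{H'\mid H'\subset H\}$. Let $\Delta\subset\Gamma_K^*$ be the convex subgroup of elements smaller in absolute value than all positive elements of $\Gamma_K$. It contains the ultraproduct of the groups $H$, and $\hat\Gamma$ embeds in $\Gamma_K^*/\Delta$. Let $\Phi=F^*_\Delta$.

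If $N$ is good, then the $v_H$ induce a valuation $v_\Delta$ on $N\otimes_FF^*$. Let
$$
\omega(N)=\{v_\Delta\ge0\}/\{v_\Delta>0\}.
$$
Ultraproducts of orthonormal bases are orthonormal. So $\dim_\Phi\omega(N)=\dim_FN$ in finite dimension, and $\omega(N\otimes N')=\omega(N)\otimes_\Phi\omega(N')$. Let $\omega_0(N)$ be the span of the classes of the $\xi/\rho$, where $0\ne\xi\in N$, $\rho\in F^*$ and $v_\Delta(\rho)=v(\xi)$. Elements of $N$ are valuation independent if and only if these classes are linearly independent. In other words,
\begin{equation}\label{eqStd}
\omega_0(N)\text{ is the part of degree zero of }\gr N\otimes_{\gr F}\gr(F^*,v_\Delta).
\end{equation}
If $N$ is an algebra, then $\omega_0(N)$ is a subalgebra of $\omega(N)$ in all cases below.

Fix a finite dimensional subspace $M\subset K$ containing $1,y,\ldots,y^l$, where $l=ef(F(y)/F)$. By (V4), $M$ has no valuation basis for $v$. Let $m$ be a basis of $M$, written as a row of length $n$, and let $U_n$ be the group of upper unitriangular matrices. For each $H$ there are $g_H\in U_n(F)$ and a diagonal matrix $d_H$ such that $mg_Hd_H$ is orthonormal for $v_H$.

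\begin{Lemma}
There are an immediate extension $S/F$, which is good, and $g\in U_n(S)$ such that $h_H=d_H^{-1}g_H^{-1}gd_H$ is integral for $v_H$, for every $H$.
\end{Lemma}

\begin{proof}
If $S$ is a maximal immediate extension, then by (V4) there is $g\in U_n(S)$ such that $mg$ is a valuation basis of $M\otimes S$. Then $mgd_H$ is orthonormal for $v_H$, so $h_H$ is integral. Among all immediate extensions $S=F(g)$ for which all $h_H$ are integral, choose one of least transcendence degree.

Fix $H$, and let $\kappa\subset S_H$ be generated over $F_H$ by the residue of $h_H$. There is an Abhyankar function field $S_1$ over $(F,v_H)$ with residue field $\kappa$ and the same value group. Composing with the valuation of $\kappa$ makes $S_1/F$ immediate. Lift the residue of $h_H$ to $h'\in U_n(S_1)$, and let $g'=g_Hd_Hh'd_H^{-1}$. For $H'\subset H$, the integrality of $h_{H'}$ depends only on the residue of $h_H$, and for $H'\supset H$ it follows from that of $h_H$. So $g'$ has the same property as $g$. By minimality, $\trdeg S/F\le\trdeg\kappa/F_H$. Thus $v_H$ is Abhyankar on $S$ for all $H$, and $S$ is good by Lemma \ref{Basis}.
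\end{proof}

We note two properties of $S$. First, for every good space $N$, the multiplication
\begin{equation}\label{eqInj}
\omega(S)\otimes_\Phi\omega_0(S\otimes N)\longrightarrow\omega(S)\otimes_\Phi\omega(N)
\end{equation}
is injective. Indeed, $\gr S=\gr F$, so elements of $S\otimes N$ which are valuation independent over $F$ are so over $S$, and hence over $S^*$.

Second, for each $H$, a finite dimensional subspace of $S$ containing $1$ has an $F$-linear form $\lambda$ with $\lambda(1)=1$ which does not decrease $v_H$. A strict inequality in $\hat\Gamma$ holds modulo all small $H$. So we can choose $\lambda$ such that applying it to a tensor factor preserves any given finite set of strict lower bounds on values. We call such a $\lambda$ a {\it retraction}.

Let $b$ be the basis of $\omega(M)$ given by the $mg_Hd_H$, and let $h\in U_n(\omega(S))$ be given by the $h_H$. Subscripts will indicate positions in tensor powers. The entries of
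$$
c=h_1^{-1}h_2\quad\text{and}\quad e=bh
$$
are the classes of the entries of $d_*^{-1}g_1^{-1}g_2d_*$ and $mgd_*$. So they lie in $\omega_0(S\otimes S)$ and $\omega_0(S\otimes K)$. Let $P,G\subset U_n$ and $W,Y\subset\mathbb A^n$ be the closed subschemes over $\Phi$ with coordinate rings $\Phi[h]$, $\Phi[c]$, $\Phi[b]$ and $\Phi[e]$.

\begin{Lemma}\label{Group}
$G$ is a nontrivial smooth connected subgroup of $U_n$ which acts faithfully on $Y$. Further, $P$ is a $G$-torsor, and $Y=Wh'$ for every geometric point $h'$ of $P$.
\end{Lemma}

\begin{proof}
The field $S^*_\Delta$ is immediate over $\Phi$, so $P$ is geometrically integral by (V3). By (\ref{eqInj}), we have
$$
\Phi[h_1]\otimes\Phi[c]=\Phi[h_1]\otimes\Phi[h_2]\quad\text{and}\quad\Phi[h]\otimes\Phi[e]=\Phi[h]\otimes\Phi[b].
$$
Taking fibers, we obtain $P=h'G$ and $Y=Wh'$ for all geometric points $h'$ of $P$. Hence $G$ is a geometrically integral subgroup which stabilizes $Y$. The entries of $b$ are linearly independent, so $W$ and $Y$ span $\mathbb A^n$, and the action is faithful.

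Suppose that $c=1$. Let $\gamma_i$ be the value of the $i$th entry of $mg$. For $i<j$, the $(i,j)$ entry of $g_1^{-1}g_2$ then has value greater than $\gamma_j-\gamma_i$. The same holds for $\lambda(g^{-1})g$, where $\lambda$ is a retraction. So the basis $m\lambda(g^{-1})^{-1}$ of $M$ has the same initial forms as the valuation basis $mg$ of $M\otimes S$. This contradicts the choice of $M$.
\end{proof}

\subsection{The group is split}
A smooth connected unipotent group is {\it split} if it is a successive extension of copies of $\Ga$. Let $\Phi\{\phi\}$ be the ring of additive polynomials over $\Phi$, where $\phi$ is the $p$th power map.

\begin{Lemma}\label{Free}
Every finitely generated $\Phi\{\phi\}$-submodule of ${\rm Hom}(G,\Ga)$ is free.
\end{Lemma}

\begin{proof}
Let $D\subset\gr(S\otimes S)$ be the space of cocycles, defined by $\chi_{12}+\chi_{23}=\chi_{13}$. It is a graded module over $(\gr F)\{\phi\}$. Since $c_{12}c_{23}=c_{13}$, a homomorphism $G\to\Ga$ is a cocycle in $\omega_0(S\otimes S)$. By (\ref{eqStd}), it is a linear combination of classes coming from $D$. Submodules of free $\Phi\{\phi\}$-modules are free. So by (\ref{eqStd}) it suffices to show that a finitely generated graded submodule of $D$ is free on homogeneous generators.

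Suppose not. Among the homogeneous generating systems $\chi_i$ of least size, choose one with a nontrivial homogeneous relation $\sum L_i(\chi_i)=0$ for which $\sum\deg L_i$ is least. We omit the indices with $L_i=0$. Let $\gamma$ be the degree of the relation, $\gamma_i$ the degree of $\chi_i$, and $a_iT^{q_i}$ the leading term of $L_i$.

We use the standard reduction of additive polynomials, as in \cite[Appendix B]{CGP} and \cite{DK}. Suppose that there is a nontrivial homogeneous equation $\sum a_is_i^{q_i}=0$ in $\gr F$. Choose $k$ with $s_k\ne0$ and $q_k$ largest. For $i\ne k$ with $s_i\ne0$, replace $\chi_i$ by $\chi_i-s_i(\chi_k/s_k)^{q_k/q_i}$. This lowers $\deg L_k$ and keeps the other $L_i$, a contradiction. So after lifting the coefficients to $F$, we have
\begin{equation}\label{eqAniso}
v\Big(\sum a_is_i^{q_i}\Big)=\min v(a_is_i^{q_i})\quad\text{for all }s_i\in S.
\end{equation}

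Write $\partial t=1\otimes t-t\otimes1$. Applying a retraction to the first factor of the cocycle condition shows that $\chi_i$ is the initial form of $\partial t_i$ for some $t_i\in S$. Let $L(t)=\sum L_i(t_i)$. The relation says that $v(\partial L(t))>\gamma$. Applying a retraction again, we find $a\in F$ with
\begin{equation}\label{eqClose}
v(L(t)-a)>\gamma.
\end{equation}

We now use admissibility. Let $q=\max q_i$. Every tuple $(s_i)$ of elements of $F$ has a unique expression $s_i=\sum_\alpha e_{i\alpha}r_{i\alpha}^{q/q_i}$, where $(e_{i\alpha})_\alpha$ is a valuation basis of $F$ over $F^{q/q_i}$. Give the space $N$ of all $r=(r_{i\alpha})$ the norm
$$
\|r\|=\tfrac1q\min_iq_i(v(s_i)-\gamma_i).
$$
The map $\Pi(r)=\sum a_is_i^{q_i}$ is additive and homogeneous of degree $q$, and $v(\Pi r)=\gamma+q\|r\|$ by (\ref{eqAniso}). Each other term of $L(s)$ is homogeneous of some degree $q'<q$ in $r$, and has value at least $\gamma+q'\|r\|$. By (V4), there is an $F^q$-linear projection $\pi$ of $F$ onto $\Pi(N)$ which does not decrease values. Then $\Lambda=\Pi^{-1}\pi(\Pi-L)$ is a contraction of $N$. Solving (\ref{eqAdm}) with $c=\Pi^{-1}\pi a$, we obtain $s_i\in F$ with
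\begin{equation}\label{eqProj}
v(\pi(L(s)-a))\ge\gamma.
\end{equation}

Suppose that $v(s_i-t_i)<\gamma_i$ for some $i$. By (\ref{eqAniso}) and (\ref{eqClose}), $L(s)-a$ then has value less than $\gamma$, and has the same initial form as $\sum a_i(s_i-t_i)^{q_i}$. Since $S/F$ is immediate, this is the initial form of an element of $\Pi(N)$, contradicting (\ref{eqProj}). So $v(s_i-t_i)\ge\gamma_i$ for all $i$. Using immediacy once more, there is $s_i'\in F$ with $v(t_i-s_i')>\gamma_i$. But then $\partial t_i=\partial(t_i-s_i')$ has value greater than $\gamma_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Bottom}]
Let $G_1=G$ and $G_{i+1}=[G,G_i]G_i^p$. The group $G_1/G_2$ is smooth, commutative and killed by $p$, so it is a subgroup of a vector group, defined by additive equations \cite[Appendix B.1]{CGP}. Its module of homomorphisms to $\Ga$ is free by Lemma \ref{Free}, so it is a vector group.

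For $i\ge2$, the group $G_i/G_{i+1}$ is generated by the images of $(G_1/G_2)\times(G_{i-1}/G_i)$ under the commutator and of $G_{i-1}/G_i$ under the $p$th power. By induction these sources are affine spaces. The quotient of $G_i/G_{i+1}$ by its maximal split subgroup receives only constant maps from affine spaces \cite[Appendix B.3]{CGP}, so it is trivial. Thus $G$ is split.

It follows that $P$ has a point over $\Phi$ and that $G$ contains $\Ga$. By Lemma \ref{Group}, the integral affine variety $W\cong Y$ has a nontrivial action of $\Ga$. Its function field is therefore purely transcendental of degree one over a subfield containing $\Phi$ \cite[Lemma 2.2]{CML}.

Let $E=KF^*$. By Lemma \ref{Transfer}, it suffices to uniformize $E/F^*$, and we may assume that $\delta(E/F^*)=\delta$. The field $E_\Delta$ is the quotient field of $\omega(K)$, so it is the union of the fields $\Phi(W)$ as $M$ grows. In particular it is transcendental over $\Phi$, and $v_\Delta$ is uniformizable by $\LU(\delta-1)$. If $\trdeg E_\Delta/\Phi<\delta$, we conclude by $\LU(\delta-1)$ and Lemma \ref{Comp}. Otherwise $v_\Delta$ is Abhyankar, so $E_\Delta=\Phi(W)$ for large $M$ by (V2). This field is uniformizable over $\Phi$ by Lemma \ref{Ruled}. Enlarge the given tuple to contain lifts of generators of $E_\Delta$, and apply Lemma \ref{Comp}.
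\end{proof}

\subsection{Arbitrary rank}
Call a dense function field $K/F$ {\it reduced} if $F$ is henselian and admissible, $\trdeg K/F=\delta(K/F)=\delta$, and $\IC(y/F)=F$ for some transcendental $y\in K$. We say that it has {\it type I} if it has rank one. It has {\it type II} if there is no smallest nonzero convex subgroup and $v_H$ is Abhyankar for all $H\ne0$. By Propositions \ref{Infinite} and \ref{Bottom}, reduced function fields of type II are uniformizable.

\begin{Lemma}\label{Levels}
Suppose that $K/F$ is reduced and is not uniformizable. Then there are consecutive convex subgroups $H_0\subset H_1$ such that $K_{H_0}/F_{H_0}$ is algebraic, $v_{H_1}$ is Abhyankar, and $K_{H_1}/F_{H_1}$, with the valuation $v_{H_0}$, is reduced of type I and is not uniformizable.
\end{Lemma}

\begin{proof}
Let $d(H)=\trdeg K_H/F_H$. The transcendence defect of $v_H$ is $\delta-d(H)$. By Lemma \ref{Comp} and $\LU(\delta-1)$, $d(H)$ is always $0$ or $\delta$.

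If $d(H)=0$, then $(K,v_H)$ is reduced over $F$, since henselizations for $v_H$ lie in those for $v$. If $d(H)=\delta$, then $K_H/F_H$ is reduced. Indeed, it is finitely generated by (V2), $F(y)_H$ is transcendental over $F_H$, and $F_H$ is separably closed in $(F(y)^h)_H$ by Hensel's lemma. In both cases the new function field is not uniformizable, by Lemma \ref{Comp} and Proposition \ref{Abh}.

Let $H_0$ be the union of all $H$ with $d(H)=0$. If $d(H_0)=\delta$, then every finite subset of $H_0$ lies in such an $H$. Then $K_{H_0}/F_{H_0}$ is uniformizable by Lemmas \ref{Large} and \ref{Comp} and Proposition \ref{Abh}, a contradiction. So $d(H_0)=0$. Since $(K,v_{H_0})$ is not of type II, there is a smallest convex subgroup $H_1$ properly containing $H_0$. It has the required properties.
\end{proof}

\begin{Theorem}\label{Reduced}
Every reduced function field is uniformizable.
\end{Theorem}

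\begin{proof}
By Lemma \ref{Levels} we may assume that $K/F$ has type I. By Proposition \ref{Infinite}, we may assume that $ef(F(y)/F)<\infty$. Let $F^*$ be a nonprincipal ultrapower over $\NN$, and let $E=KF^*$. By Lemma \ref{Transfer}, it suffices to uniformize $E/F^*$. Suppose that this is impossible. Then $\delta(E/F^*)=\delta$. By \L o\'s's theorem, $F^*$ is separably closed in $(F(y)^h)^*$, so $E/F^*$ is reduced. Also $L=F^*(y)$ satisfies $ef(L/F^*)<\infty$.

Let $H_0\subset H_1$ be given by Lemma \ref{Levels} for $E/F^*$. The extension $L_{H_0}/F^*_{H_0}$ is algebraic with finite $ef$, so it is finite by (V1). Thus $L_{H_1}/F^*_{H_1}$ has finite $ef$ for the rank one valuation $v_{H_0}$. Since $F^*$ is $\aleph_1$-saturated, every decreasing sequence of balls in $(F^*_{H_1},v_{H_0})$ has nonempty intersection, so this field is maximal. By (V4), $L_{H_1}/F^*_{H_1}$ is finite. But $v_{H_1}$ is Abhyankar on $L$ and has the same value group as on $F^*$, so this extension is transcendental. This is a contradiction.
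\end{proof}

\section{Proofs of the main theorems}\label{SecProofs}

\noindent{\bf Proof of Theorem \ref{TheoremA}:} The first statement is Proposition \ref{Abh}. The second is Proposition \ref{Closure}, applied to $KF^h/F^h$.

\vskip .2truein
\noindent{\bf Proof of Theorem \ref{TheoremB}:} The field $F_0^h$ is admissible by Theorem \ref{TheoremA}. In case 1), let $F_1=\IC(y/F_0)$. It is admissible by Proposition \ref{Closure}, and $F_1(y)^h=F_0(y)^h$. So $KF_1/F_1$ is reduced, and is uniformizable by Theorem \ref{Reduced}. In case 2), let $F_1=F_0^h$. Then $KF_1/F_1$ is uniformizable by Proposition \ref{Infinite}. In both cases $K/F$ is uniformizable by Lemma \ref{Trans} and Proposition \ref{Abh}.

\vskip .2truein
\noindent{\bf Proof of Theorem \ref{TheoremC}:} We first show that $K/k$ is uniformizable. Suppose that $\nu$ has rank one, and let $F_0\subset K$ be Abhyankar over $k$ with $\trdeg K/F_0=\delta$. It is admissible, and its value group is dense in $\RR$. So $KF_0^h/F_0^h$ is uniformizable, by $\LU(\delta)$ in case 1). In case 2) this follows from Theorems \ref{TheoremA} and \ref{TheoremB}, since all implicit constant fields are finite over the defectless field $F_0^h$. Now apply Lemma \ref{Trans}.

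In higher rank, let $H$ be a proper nonzero convex subgroup. Enlarge the given tuple so that its values span both $H\otimes\QQ$ and $\Gamma_K\otimes\QQ$, the former with entries whose values lie in $H$. Lemma \ref{Comp} then applies, by induction on the rank.

It remains to construct the regular local ring. Let $x$ be a chart containing generators of $K$ and the given elements. Let it have $N$ entries and independent equations $f_1,\ldots,f_s$, where $N-s\le\trdeg K/k$. The group generated by the values of $x$ has a basis of positive elements in which any prescribed finite set of nonnegative elements has nonnegative coordinates. This is the Perron lemma used in \cite{Z}, \cite{KK1} and \cite{C}. Apply it to the values of the given elements and of the monomials of the $f_i$, and lift the basis to monomials $T_1,\ldots,T_r$. Then
$$
R=k[Z^{\pm1},T^{\pm1}],\qquad f_i\in k[Z^{\pm1},T],\qquad f_i\equiv\tilde f_i\bmod (T).
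$$
Let $A$ be the localization of $k[Z^{\pm1},T]$ at $(\mathfrak p,T)$. The $T_j$ and $f_i$ are part of a regular system of parameters of $A$. So $A/(f)$ is a regular local domain, whose quotient field has transcendence degree $N-s\le\trdeg K/k$. Evaluation at $x$ is therefore injective on $A/(f)$. Its image is a regular algebraic local ring of $k(x)\subset K^h$ which is dominated by $\nu$, and the given elements are units times monomials in the $T_j$.

\end{document}
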